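# Sharp convergence of large-period spectra at every point of the essential spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Zumbrun proved that spectra of periodic waves of large period $X$ approach the essential spectrum of the limiting solitary wave at rate $1/X$, near nondegenerate points of an isolated spectral arc. We remove all nondegeneracy assumptions. If the limiting spectrum has empty interior, the spectra converge on compact sets at rate $(\log X/X)^{1/p}$, where $p$ is determined by the dispersion relation. Both the exponent and the logarithm are sharp. We also prove a two-term counting law for the Floquet eigenvalues. Finally, we give a stability criterion for the loop bifurcating from an embedded translational eigenvalue, a problem posed by Yang and Zumbrun.

## 1. Setting and known results

Consider
$$W'=A^\varepsilon(x,\lambda)W,\qquad W\in\mathbb C^n,\quad \lambda\in\Omega, \tag{1}$$
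where $\Omega\subset\mathbb C$ is open, and $A^\varepsilon$ is continuous in $(x,\lambda)$ and holomorphic in $\lambda$. For $\varepsilon>0$ it has period $X=X^\varepsilon$ in $x$. We assume the hypotheses of [YZ], locally uniformly in $\lambda$ and with some $\theta>0$:

- **(H1)** $X\to\infty$ as $\varepsilon\to0$.
- **(H2)** $|A^0(x,\lambda)-A(\lambda)|\le Ce^{-\theta|x|}$.
- **(H3)** $|A^\varepsilon(x,\lambda)-A^0(x,\lambda)|\le Ce^{-\theta X/2}$ for $|x|\le X/2$.

Let $M(\lambda)$ be the monodromy matrix and $E(\lambda,\gamma)=\det(M(\lambda)-\gamma)$ the periodic Evans function. The zeros of $E(\cdot,\gamma)$, counted with multiplicity, form the set $Z^\varepsilon_\gamma$ of *$\gamma$-eigenvalues*. The periodic spectrum is $\Sigma^\varepsilon=\bigcup_{|\gamma|=1}Z^\varepsilon_\gamma$.

With $\mu$ running over the eigenvalues of $A(\lambda)$, with multiplicity, put
$$g(\lambda)=\min|\operatorname{Re}\mu|,\qquad G(\lambda)=\sum(\operatorname{Re}\mu)_+ .$$
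The limiting essential spectrum is $\Sigma_e=\{g=0\}$. The limiting spectrum $\Sigma^0$ consists of $\Sigma_e$ and the eigenvalues of (1) at $\varepsilon=0$. Purely imaginary eigenvalues of $A(\lambda)$ are called *neutral*.

The best previous results known to me are the following.

1. Away from $\Sigma_e$, the periodic spectrum converges exponentially fast to the isolated eigenvalues [G, SS2, YZ]. Courant [C] recently extended the underlying Evans function convergence to two-pulse waves. Sandstede and Scheel [SS2] determined the stability of the loop arising from an *isolated* translational eigenvalue.

2. For periodic boundary conditions on long intervals, Sandstede and Scheel [SS1] proved that eigenvalues accumulate on all of $\Sigma_e$; see also [Se]. They assume that the point spectrum is discrete and that points with exactly one neutral eigenvalue, simple and nondegenerate, are dense in $\Sigma_e$. This gives no rate at degenerate points.

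3. Yang and Zumbrun [YZ, §5] treat a disc of radius $O(1/X)$ about a point $\lambda_*\in\Sigma_e$. They assume that there is exactly one neutral eigenvalue $\mu$, that it is simple, and that $\mu'(\lambda_*)\ne0$. They also assume that the two adjacent Evans functions vanish to the same order $m\ge0$. They obtain the rate $1/X$ with an explicit corrector, together with $m$ exponentially close $\gamma$-eigenvalues.

Limiting spectra for the discrete analogue, block Toeplitz matrices, are studied in [W, KS].

## 2. New results

Theorems 1 and 2 use only one further assumption.

- **(H4)** $\Sigma^0$ has empty interior.

It holds near every point treated in [YZ, §5].

### Local data

Fix $\lambda_*\in\Omega$. Let $Q_s,Q_c,Q_u$ be the holomorphic spectral projections of $A(\lambda)$ that continue the stable, neutral and unstable projections at $\lambda_*$. Their ranks are $n_s,n_c,n_u$. Put $h=\operatorname{tr}(AQ_u)$.

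For $\varepsilon=0$, equation (1) has fundamental solutions $P^0_\pm(x)e^{xA}$ on $\pm x\ge0$, with $P^0_\pm\to1$ exponentially (Lemma 5). Put $S=P^0_+(0)^{-1}P^0_-(0)$. Off $\Sigma_e$, the homoclinic Evans function is
$$D=\det(S\Pi+1-\Pi),$$
where $\Pi$ is the unstable projection of $A(\lambda)$. It vanishes exactly at eigenvalues.

Write $\lambda=\lambda_*+t^q$. By [K, Ch. II, §1], for a suitable integer $q\ge1$ the distinct eigenvalues $\mu_1,\dots,\mu_r$ of $A$ on $\operatorname{ran}Q_c$ are holomorphic in $t$. For small $t\neq0$ they have constant multiplicities $n_j$. Their projections $\Pi_j$ and nilpotent parts $N_j$ are meromorphic at $t=0$.

By (H4), no $\mu_j$ is constant. Let $a_j$ be the order of $\mu_j(t)-\mu_j(0)$ at $0$. For $\lambda_*\in\Sigma_e$ and compact $K\subset\Omega$, define
$$p(\lambda_*)=\max_j a_j/q,\qquad p_K=\max\big(\{1\}\cup p(K\cap\Sigma_e)\big).$$
The points where $p\ne1$ are isolated, so $p_K$ is finite. The order of $\det(A(\lambda)-ik)$ at $\lambda_*$ is $\sum_{\mu_j(0)=ik}n_ja_j/q$. Hence $p_K=1$ whenever the dispersion relation has simple roots $\lambda$, as it does for scalar evolution equations.

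For $I\subset\{1,\dots,r\}$, put
$$\Pi_I=Q_u+\sum_{j\in I}\Pi_j,\qquad D_I(t)=\det(S\Pi_I+1-\Pi_I).$$
Off $\Sigma_e$ we have $D=D_{I(t)}$, where $I(t)=\{j:\operatorname{Re}\mu_j(t)>0\}$. Call $I$ *active* if it occurs in this way for arbitrarily small $t$. By (H4), $D_I\not\equiv0$ for active $I$.

Call $\lambda_*$ *balanced* if all $n_j=1$ and $\operatorname{ord}_0D_I\le\operatorname{ord}_0D_J$ for every active $I$ and every $J$. All points treated in [YZ] are balanced. So is every crossing, tangency or overlap of arcs at which the neutral eigenvalues are simple and the adjacent Evans functions are nonzero. The definition also allows branch points.

### Statements

Distances are measured by
$$d_K(Y,Z)=\max\Big\{\sup_{Y\cap K}\operatorname{dist}(\cdot,Z),\ \sup_{Z\cap K}\operatorname{dist}(\cdot,Y)\Big\},$$
with $\sup\emptyset=0$. All estimates hold for large $X$, uniformly in $|\gamma|=1$.

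**Theorem 1 (convergence everywhere).** Assume (H1)–(H4), and let $K\subset\Omega$ be compact.

(a) We have
$$d_K(Z^\varepsilon_\gamma,\Sigma^0)\le C\Big(\frac{\log X}{X}\Big)^{1/p_K}.$$
Consequently the same bound holds for $d_K(\Sigma^\varepsilon,\Sigma^0)$.

(b) If every point of $K\cap\Sigma_e$ is balanced, the bound improves to $CX^{-1/p_K}$.

(c) At any $\lambda_*$, let $R_u,R_s$ be holomorphic bases of $\operatorname{ran}Q_u$ and $\operatorname{ran}Q_s$. Suppose that all maximal minors of $(SR_u,R_s)$ vanish at $\lambda_*$ to order at least $m\ge1$. For $m=1$, this says that there is an exponentially decaying eigenfunction. Then, for some $c>0$, at least $m$ $\gamma$-eigenvalues lie within $e^{-cX}$ of $\lambda_*$.

Define a measure $\nu$ on $\Sigma_e$ by
$$\int\varphi\,d\nu=\frac1{2\pi}\int_{\mathbb R}\ \sum_{\lambda:\,\det(A(\lambda)-ik)=0}\varphi(\lambda)\,dk,$$
where roots are counted with multiplicity.

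**Theorem 2 (Evans function convergence across $\Sigma_e$, and counting).** Assume (H1)–(H4), and put $\omega_X=(\log X/X)^{1/p_K}\log X$. Then
$$\big\|\log|E(\cdot,\gamma)|-XG-\log|D|\big\|_{L^1(K)}\le C\omega_X. \tag{2}$$
For $\varphi\in C^2$ supported in $K$,
$$\sum_{\lambda\in Z_\gamma^\varepsilon}\varphi(\lambda)=X\int\varphi\,d\nu+\frac1{2\pi}\int\log|D|\,\Delta\varphi+O(\omega_X\|\Delta\varphi\|_\infty). \tag{3}$$
If the support also lies in a disc of radius $R\ge1/X$, then
$$\Big|\sum_{\lambda\in Z_\gamma^\varepsilon}\varphi(\lambda)-X\int\varphi\,d\nu\Big|\le CR^2\|\Delta\varphi\|_\infty\log X. \tag{4}$$

When $n_c=1$, we take $q=1$ and write $\mu=\mu_1$, $D_+=D_{\{1\}}$ and $D_-=D_\emptyset$.

**Theorem 3 (sharpness).**

(a) Assume (H1)–(H4) and $n_c=1$. Let $\mu(\lambda)-\mu(\lambda_*)\sim b(\lambda-\lambda_*)^p$ with $b\ne0$, and let $D_\pm$ have orders $m_\pm$ at $\lambda_*$. Put $\delta=(\log X/X)^{1/p}$. Then $\delta^{-1}(Z^\varepsilon_\gamma-\lambda_*)$ converges, on compact subsets of $\mathbb C\setminus\{0\}$, to
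$$\Gamma=\{z:\operatorname{Re}(bz^p)=(m_+-m_-)/p\}.$$
Near such a point, the logarithm in Theorem 1(a) is necessary if and only if $m_+\ne m_-$. This occurs already for a real scalar convection–diffusion operator.

(b) For every rational $p\ge1$, the rate in Theorem 1(a) is attained by a system with $p_K=p$.

(c) Without (H4), $\Sigma^\varepsilon$ can stay at a fixed positive distance from $\Sigma_e$.

The last theorem concerns the problem, posed in [YZ, §1], of extending [SS2] to an embedded translational eigenvalue. Assume (H1)–(H3) near $\lambda_*=0$, with coefficients real for real $\lambda$, and assume:

- **(C1)** $0$ is a simple eigenvalue of $A(0)$, and is its only neutral eigenvalue.
- **(C2)** $E$ and its gradient vanish at $(\lambda,\gamma)=(0,1)$.

We check in §7 that (C2) follows from a conservation law. A loop $\lambda(\gamma)$ is *diffusively stable* if $\operatorname{Re}\lambda(e^{i\vartheta})\le-c_\varepsilon\vartheta^2$ for $|\vartheta|\le\pi$, with $c_\varepsilon>0$.

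**Theorem 4 (the embedded loop).** Under these assumptions, $D_\pm(0)=0$ and $D_+'(0)=D_-'(0)=:d\in\mathbb R$. Suppose $d\ne0$, and let $1,1,\rho_1,\dots,\rho_{n-2}$ be the eigenvalues of $M(0)$. There is an exponentially small analytic loop of $\gamma$-eigenvalues
$$\lambda(\gamma)=\frac{e^{-Xh(0)}}{d}(\gamma-1)(-\gamma)^{-n_s}\prod_j(\rho_j-\gamma)\,\big(1+O(e^{-cX})\big). \tag{5}$$
For $\gamma\ne1$, this is the only $\gamma$-eigenvalue in $|\lambda|<c|1-\gamma|/X$.

(a) If $n_s=n_u=1$, as for the viscous Saint Venant equations, the loop is diffusively stable when $d>0$ and unstable when $d<0$.

(b) Suppose that $s$ of the $\rho_j$ tend to $0$ and the others to $\infty$. The loop is diffusively stable if $s\in\{n_s-1,n_s\}$ and $d\prod_{|\rho_j|>1}\rho_j>0$. Otherwise it is unstable.

**Methods.** The conjugation in Lemma 5 comes from [MZ, PZ] and is used as in [YZ]. Expanding a determinant in exponentials and applying potential theory follows the Toeplitz literature [W]. The compactness argument in §4 is a rescaled form of one in [So]. Lemma 10 adapts the classical device of removing terms from an exponential sum by division and differentiation.

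Throughout, $U$ is a disc of radius less than $1$ centred at $\lambda_*$, which we shrink finitely many times. The concentric disc of half the radius is $U'$.

## 3. A normal form on a fixed neighbourhood

**Lemma 5.** There are $\sigma>0$ and invertible matrices $P^\varepsilon_\pm(x,\lambda)$, holomorphic in $\lambda\in U$, with the following properties. The matrix $P_\pm^\varepsilon e^{xA}$ solves (1) for $0\le\pm x\le X/2$, and for all $\pm x\ge0$ if $\varepsilon=0$. Moreover,
$$P^\varepsilon_\pm(x)=1+O(e^{-\sigma|x|}),\qquad P^\varepsilon_\pm(0)=P^0_\pm(0)+O(e^{-\sigma X}).$$

*Proof.* We treat $x\ge0$. Let $V^0=A^0-A$ and $V^\varepsilon=(A^\varepsilon-A)\mathbf 1_{|x|\le X/2}$. Then
$$|V^\varepsilon|\le Ce^{-\theta|x|},\qquad |V^\varepsilon-V^0|\le Ce^{-\theta X/4}e^{-\theta|x|/2}.$$
Choose $\sigma\in(0,\theta/4)$ so that no eigenvalue of $[A(\lambda_*),\cdot\,]$ has real part $-\sigma$. For $\lambda\in U$, the operator $\partial_x-[A,\cdot\,]$ then has a bounded inverse $\mathcal G$ on $e^{-\sigma x}L^\infty(\mathbb R)$, holomorphic in $\lambda$.

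For a large fixed $x_0$, solve
$$\Theta=\mathcal G\big(\mathbf 1_{x\ge x_0}V^\varepsilon(1+\Theta)\big)$$
by uniform contraction. The solutions satisfy $\|\Theta^\varepsilon-\Theta^0\|\le Ce^{-\theta X/4}$. On $x\ge x_0$, the matrix $P=1+\Theta$ solves $P'=(A+V^\varepsilon)P-PA$. Extend it to $[0,x_0]$ by this equation; Gronwall's inequality preserves the estimates. Finally, $(\det P)'=(\operatorname{tr}V^\varepsilon)\det P$, so $P$ is invertible. ∎

Define
$$F=(-\gamma)^{-n_s}e^{-Xh}E,\qquad F_0=\det\big(S(Q_u+e^{XA}Q_c)-\gamma Q_c+Q_s\big).$$

**Proposition 6.** For some $\eta>0$,
$$F=F_0+O(e^{-\eta X})\qquad\text{for }\lambda\in U,\ \tfrac12\le|\gamma|\le2. \tag{6}$$

*Proof.* Put $L=X/2$. The monodromy matrix is similar to $S^\varepsilon e^{LA}Te^{LA}$, where
$$S^\varepsilon=P_+^\varepsilon(0)^{-1}P_-^\varepsilon(0),\qquad T=P_-^\varepsilon(-L)^{-1}P_+^\varepsilon(L).$$
For some $\eta_0>0$, the matrices $S^\varepsilon-S$, $T-1$, $e^{LA}Q_s$ and $e^{-LA}Q_u$ are $O(e^{-\eta_0X})$. Shrink $U$ so that $|e^{LA}Q_c|\le Ce^{\beta L}$ with $0<n\beta<\eta_0/2$.

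We use the identity $\det\begin{pmatrix}a&b\\c&d\end{pmatrix}=\det(ad-bc)$, valid when $cd=dc$. It gives
$$E=\det\begin{pmatrix}S^\varepsilon e^{LA}&-1\\-\gamma&Te^{LA}\end{pmatrix}.$$
Multiply both block columns on the right by $N=Q_s+Q_c+e^{-LA}Q_u$, which has determinant $e^{-Lh}$. Then
$$e^{-Xh}E=\det\begin{pmatrix}S^\varepsilon e^{LA}N&-N\\-\gamma N&Te^{LA}N\end{pmatrix}.$$
Replace $S^\varepsilon$, $T$, $N$ and $e^{LA}N$ by $S$, $1$, $Q_s+Q_c$ and $Q_u+e^{LA}Q_c$, respectively. The determinant changes by $O(e^{-\eta_0X+n\beta X})$. The lower blocks now commute, so the new determinant is
$$\det\big(S(Q_u+e^{XA}Q_c)-\gamma(Q_s+Q_c)\big)=(-\gamma)^{n_s}F_0.\qquad∎$$

If $\lambda_*\notin\Sigma_e$, then $F_0=D$. In particular, $D$ does not depend on the choice of $P^0_\pm$.

In §§3–5 we now assume (H4) and $|\gamma|=1$. Insert $e^{XA}Q_c=\sum_je^{X\mu_j}e^{XN_j}\Pi_j$ into $F_0$, and expand by columns in a basis adapted to the projections. This gives
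$$F_0=\sum_{0\le\alpha_j\le n_j}(-\gamma)^{n_c-|\alpha|}c_\alpha(t,X)\,e^{X\alpha\cdot\mu(t)}. \tag{7}$$
Each $c_\alpha$ is a polynomial in $X$ with coefficients meromorphic in $t$. Let $\alpha^I_j=n_j$ for $j\in I$ and $\alpha^I_j=0$ otherwise. Since $e^{XN_j}$ is unipotent, $c_{\alpha^I}=D_I$.

Shrink $U$ so that only active sets $I(t)$ occur and the active $D_I$ have no zeros with $t\ne0$. Put $G_c=\sum_jn_j(\operatorname{Re}\mu_j)_+$. Then
$$\log|E|-XG=\log|F|-XG_c.$$
If $\lambda_*\in\Sigma_e$, we also have $g=\min_j|\operatorname{Re}\mu_j|\le C|t|$ and $\Sigma^0\cap U=\Sigma_e\cap U$.

To treat parts (a) and (b) of Theorem 1 together, put $(\ell,m_0)=(\log X,0)$. At a balanced point we may instead put $\ell=1$ and let $m_0$ be the common order of the active $D_I$.

**Lemma 7.** Let $\lambda_*\in\Sigma_e$. There is a constant $C_0$ such that the following hold on $U$.

(i) If $|t|\ge1/X$, then $\log|t^{-m_0}F|\le XG_c+C_0\ell$.

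(ii) If $Xg\ge C_0\ell$, then
$$\Big|\frac{|F|}{e^{XG_c}|D|}-1\Big|\le e^{-\ell},\qquad \log|t^{-m_0}F|\ge XG_c-C_0\ell .$$

(iii) Everywhere, $|F|+|F_0|\le X^{C}e^{XG_c}$.

*Proof.* For either choice of $(\ell,m_0)$ and for $|t|\ge1/X$,
$$|t^{-m_0}c_\alpha|\le e^{C\ell}\ \text{ for all }\alpha,\qquad |t^{-m_0}D_I|\ge e^{-C\ell}\ \text{ for active }I.$$
Also $\operatorname{Re}\alpha\cdot\mu\le G_c$ and $G_c\ge0$. Thus (6) and (7) give (i).

In (ii), we have $|t|\ge1/X$ once $C_0$ is large. The term $\alpha=\alpha^{I(t)}$ has modulus $|D|e^{XG_c}$. Every other $\alpha$ satisfies
$$\operatorname{Re}\alpha\cdot\mu\le G_c-g. \tag{8}$$
The relative error is therefore at most $Ce^{2C\ell-Xg}+X^Ce^{-\eta X}$, which proves (ii).

For $|t|\ge1/X$, (iii) follows as (i) did. The maximum principle extends it to $|t|\le1/X$, where $XG_c=O(1)$. ∎

## 4. Proof of Theorem 1(a) and (b)

Fix $\lambda_*\in\Sigma_e$ and $p\ge\max(1,p(\lambda_*))$.

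**Lemma 8.** On $U$ we have $\operatorname{dist}(\lambda,\Sigma_e)\le Cg(\lambda)^{1/p}$. The set $\{\lambda\in U:g\le y\}$ has area at most $Cy^{1/p}$. Also, $\Sigma_e$ contains an arc issuing from $\lambda_*$.

*Proof.* Fix $j$ and put $a=a_j$. There is a conformal coordinate $w=se^{i\vartheta}$ on the $t$-disc, with $s\le 1$, in which $\mu_j=\mu_j(0)+w^a$. Then
$$|\operatorname{Re}\mu_j|=s^a|\cos a\vartheta|,\qquad |d\lambda/dw|\le Cs^{q-1}.$$
The rays $\cos a\vartheta=0$ map into $\Sigma_e$, which gives the arc. Rotating $w$ to the nearest ray, and using $q\ge a/p$ and $p\ge1$, we get
$$\operatorname{dist}(\lambda,\Sigma_e)\le Cs^q|\cos a\vartheta|\le C|\operatorname{Re}\mu_j|^{1/p}.$$
On the circle $|w|=s$, the set $\{|\operatorname{Re}\mu_j|\le y\}$ has angular measure at most $C\min(1,ys^{-a})\le Cy^{1/p}s^{-q}$. Integrate against $s^{2q-1}ds$ and sum over $j$. ∎

Put $\delta=(\ell/X)^{1/p}$. By Lemmas 7(ii) and 8, every $\gamma$-eigenvalue in $U$ lies within $C\delta$ of $\Sigma_e$.

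For the converse we use the following consequence of Harnack's theorem.

> **(★)** If harmonic functions on a disc are uniformly bounded above and converge on a dense set to a continuous function, then that function is harmonic.

**Lemma 9.** Every $\lambda_0\in\Sigma_e\cap U'$ lies within $C\delta$ of a $\gamma$-eigenvalue.

*Proof.* Suppose not. Then there are sequences $X\to\infty$, $R\to\infty$, $\gamma$ and $\lambda_0$ such that $F$ has no zeros in $B(\lambda_0,R^2\delta)$. Decreasing $R$, we may assume $R^2\delta\to0$.

If $|\lambda_0-\lambda_*|<R^2\delta/4$, replace $\lambda_0$ by a point of $\Sigma_e$ at distance exactly $R^2\delta/4$ from $\lambda_*$. Put $\tau=R\delta$. In both cases $B(\lambda_0,\tau)$ is free of zeros and $\tau/|\lambda_0-\lambda_*|\to0$. Choose a branch of $t$ on this disc. There $|t|\ge|\lambda-\lambda_*|\ge1/X$.

The derivative $\mu_j'=d\mu_j/d\lambda$ equals $t^{a_j-q}$ times a nonvanishing holomorphic function of $t$. Hence $\mu_j'(\lambda_0+\tau z)/\mu_j'(\lambda_0)\to1$ uniformly for $|z|\le1$, and
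$$\Lambda_j:=X\tau|\mu_j'(\lambda_0)|\ge cX\tau^p=cR^p\ell .$$
Along a subsequence, therefore,
$$\Lambda_j^{-1}X\operatorname{Re}\mu_j(\lambda_0+\tau z)\to b_j+\operatorname{Re}(\omega_jz)$$
uniformly, with $|\omega_j|=1$ and $b_j\in[-\infty,\infty]$.

The set $J=\{j:b_j=0\}$ is nonempty because $\lambda_0\in\Sigma_e$. Put $\Lambda=\max_{j\in J}\Lambda_j$. We may assume that $\Lambda_j/\Lambda\to\kappa_j$ for $j\in J$; then some $\kappa_j$ equals $1$.

Choose a fixed small disc about $z=0$ on which the limits with $j\notin J$ stay away from zero. On this disc, the function
$$u=\Lambda^{-1}\Big(\log|t^{-m_0}F|-X\sum_{j\notin J}n_j(\operatorname{Re}\mu_j)_+\Big)$$
is harmonic. By Lemma 7(i), it is uniformly bounded above.

At each $z$ off the lines $\operatorname{Re}(\omega_jz)=0$, $j\in J$, we have $Xg/\ell\to\infty$. At such points, Lemma 7 gives
$$u(z)\to\sum_{j\in J}n_j\kappa_j(\operatorname{Re}\omega_jz)_+ .$$
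By (★) the limit is harmonic. But it is nonnegative, vanishes at $0$, and is not identically zero. This contradicts the minimum principle. ∎

Near $\lambda_*\notin\Sigma_e$, we have $F=D+O(e^{-\eta X})$ with $D\not\equiv0$. Rouché's theorem then gives exponential convergence in both directions.

Now cover $K$ by finitely many discs $U'$ centred in $K$, and take $p=p_K$. The choice $\ell=\log X$ proves (a), and the choice $\ell=1$ proves (b). ∎

## 5. Proofs of Theorems 2 and 1(c)

Near $\Sigma_e$, the terms of (7) can cancel. The next lemma limits this cancellation at every small scale. In this section $\lambda_*$ is arbitrary. If $\lambda_*\notin\Sigma_e$, we take $r=0$, $q=1$ and $G_c=0$; Lemma 7(iii) then holds trivially.

**Lemma 10.** There is a constant $C$ such that, for $\lambda_0\in U'$ and $0<\tau\le X^{-q}$,
$$\max_{|\lambda-\lambda_0|\le\tau}|F_0|\ge\tau^{C}e^{XG_c(\lambda_0)}.$$

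*Proof.* Let $\mathcal R$ be the ring of polynomials in $X$ whose coefficients are holomorphic germs at $t=0$. It is an integral domain. Choose $k\ge0$ so that every $t^kc_\alpha$ lies in $\mathcal R$, and put $f=t^kF_0$.

Fix an active $I$ and put $\alpha=\alpha^I$. For $\beta\ne\alpha$, the function $(\alpha-\beta)\cdot\mu$ is nonconstant. Indeed, its real part vanishes at $t=0$ and, by (8), is positive where $I(t)=I$.

Let primes denote $t$-derivatives. For $0\ne a\in\mathcal R$, the operator
$$a\,\partial_t-(a'+Xa\,\beta\cdot\mu')$$
annihilates $ae^{X\beta\cdot\mu}$. It maps $be^{X\alpha\cdot\mu}$ to
$$\big(ab'-a'b+Xab\,(\alpha-\beta)\cdot\mu'\big)e^{X\alpha\cdot\mu}.$$
If $b\neq0$, the new coefficient is nonzero, because its last summand has strictly larger degree in $X$ than the other two. The remaining terms of the sum keep their form.

Remove the terms $\beta\ne\alpha$ one after another in this way. We obtain a differential operator $\mathcal D$ with coefficients in $\mathcal R$, and an element $0\ne b\in\mathcal R$, such that
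$$\mathcal Df=(-\gamma)^{n_c-|\alpha|}\,b\,e^{X\alpha\cdot\mu}. \tag{9}$$
Neither $\mathcal D$ nor $b$ depends on $\gamma$. The leading coefficient of $b$ has a nonzero derivative of some order $i\ge0$ at $t=0$. After shrinking $U$, we thus have $|\partial_t^ib|\ge c>0$ for large $X$. Do this for each of the finitely many active sets.

Let $t_0$ lie over $\lambda_0$. Since $U\setminus\Sigma_e$ is dense, some active $\alpha=\alpha^I$ satisfies $\operatorname{Re}\alpha\cdot\mu(t_0)=G_c(\lambda_0)$. Put $\tau_1=\tau/(2q)$. By Cauchy's estimate, there is a point $t_1$ with $|t_1-t_0|\le\tau_1$ and $|b(t_1,X)|\ge c\tau_1^i$. Also $X|\mu(t_1)-\mu(t_0)|\le C$.

Evaluating (9) at $t_1$ and using Cauchy's estimates again gives
$$c\,\tau_1^ie^{XG_c(\lambda_0)}\le X^C\tau_1^{-C}\max_{|t-t_1|\le\tau_1}|f|.$$
This $t$-disc maps into $\{|\lambda-\lambda_0|\le\tau\}$. Since $|f|\le|F_0|$ and $X\le1/\tau$, the lemma follows. ∎

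### Proof of Theorem 2

Put $v=\log|F|-XG_c$ and $\tau=X^{-q}$. Any two points $\lambda,\lambda'$ have lifts satisfying $|t-t'|\le|\lambda-\lambda'|^{1/q}$. So $XG_c$ and $Xg$ vary by $O(1)$ on discs of radius $3\tau$.

Let $\lambda_0\in U'$. By Lemma 7(iii), for a suitable $C$ the subharmonic function
$$\log|F|-XG_c(\lambda_0)-C\log X$$
is nonpositive on $B(\lambda_0,3\tau)$. By Lemma 10 and (6), it is at least $-C'\log X$ at some $\lambda_1$ with $|\lambda_1-\lambda_0|\le\tau$. The submean inequality on $B(\lambda_1,2\tau)$ gives
$$\int_{B(\lambda_0,\tau)}|v|\le C\tau^2\log X.$$
Given a measurable set $Y\subset U'$, sum this bound over a maximal $\tau$-separated subset of $Y$. We obtain
$$\int_Y|v|\le C\log X\cdot\operatorname{area}\big(Y+B(0,\tau)\big). \tag{10}$$

If $\lambda_*\in\Sigma_e$, take $Y=U'\cap\{Xg<C_0\log X\}$. Otherwise take $Y=B(\lambda_*,1/X)$. On $U'\setminus Y$ we have $v-\log|D|=O(1/X)$, by Lemma 7(ii) in the first case and by (6) in the second.

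By (10) and Lemma 8, $\int_Y|v|\le C\omega_X$. The same bound holds for $\int_Y|\log|D||$, because
$$|\log|D||\le C\big(1+|\log|\lambda-\lambda_*||\big)$$
almost everywhere. A finite cover of $K$ now gives (2).

Next, Jensen's formula gives
$$G(\lambda)=\frac1{2\pi}\int_0^{2\pi}\log|\det(e^{A(\lambda)}-e^{i\vartheta})|\,d\vartheta.$$
Locally in $\lambda$, this determinant is a nonvanishing holomorphic function times the product of $\det(A(\lambda)-ik)$ over the finitely many relevant $k\in\vartheta+2\pi\mathbb Z$. None of these factors vanishes identically, by (H4).

For holomorphic $f$, the measure $\frac1{2\pi}\Delta\log|f|$ counts the zeros of $f$. Fubini's theorem therefore gives $\Delta G=2\pi\nu$. Hence
$$\sum_{Z^\varepsilon_\gamma}\varphi-X\int\varphi\,d\nu=\frac1{2\pi}\int(\log|E|-XG)\,\Delta\varphi .$$
Now (3) follows from (2), and (4) follows from (10) and the same finite cover. ∎

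### Proof of Theorem 1(c)

Translate so that $\lambda_*=0$. Apply the matrix defining $F_0$ to a holomorphic basis extending $(R_u,R_s)$. The result contains the columns $SR_u$ and $R_s$. By Laplace expansion, $F_0$ vanishes to order at least $m$ at $0$. Lemma 7(iii), the Schwarz lemma and (6) give
$$|F|\le X^C|\lambda|^m+Ce^{-\eta X}\qquad(|\lambda|\le X^{-q}). \tag{11}$$

Let $\tau=e^{-sX}$ with $s>0$ small. Suppose that $F$ has fewer than $m$ zeros in $|\lambda|<2\tau$. Let $\chi$ be the monic polynomial with these zeros, and put $H=F/\chi$. The maximum principle on $|\lambda|\le X^{-q}$ gives $|H|\le X^C$.

For small $s$, Lemma 10 and (6) give $\max_{|\lambda|\le\tau}|H|\ge\tau^C/2$. Apply Harnack's inequality to $C\log X-\log|H|$ on $|\lambda|<2\tau$. It yields
$$|H|\ge e^{-C_1sX}\qquad(|\lambda|\le\tau)$$
for large $X$, with $C_1\ge1$ independent of $s$.

Choose $s<\eta/(mC_1)$ and put $\tau_2=e^{-\eta X/m}$. Since $\chi$ is monic of degree at most $m-1$, we have $|\chi|\ge\tau_2^{m-1}$ somewhere on $|\lambda|=\tau_2$. At that point, (11) gives $e^{-C_1sX}\le X^Ce^{-\eta X/m}$. This is false for large $X$. ∎

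## 6. Proof of Theorem 3

**(a)** Here $F=D_+e^{X\mu}-\gamma D_-+O(e^{-\eta X})$. Put $\lambda=\lambda_*+\delta z$. Locally uniformly in $z\ne0$,
$$\frac{\log|D_+e^{X\mu}|}{\log X}\to\operatorname{Re}(bz^p)-\frac{m_+}p,\qquad \frac{\log|D_-|}{\log X}\to-\frac{m_-}p.$$
Thus $\log|F|/\log X$ is locally bounded above. Off $\Gamma$, it converges locally uniformly to the larger of the two limits. In particular, zeros cannot accumulate off $\Gamma\cup\{0\}$.

Suppose that a disc about some $z_0\in\Gamma\setminus\{0\}$ were free of zeros along a sequence of $(X,\gamma)$. By (★), the maximum of the two limits would be harmonic there. This is impossible, since it is nonconstant and has a minimum at $z_0$. The convergence to $\Gamma$ follows.

If $m_+\ne m_-$, then $\operatorname{Re}(bz_0^p)\ne0$ for $z_0\in\Gamma$. So a fixed disc about $z_0$ misses $\delta^{-1}(\Sigma^0-\lambda_*)$ for large $X$. Hence some $\gamma$-eigenvalue lies at distance at least $c\delta$ from $\Sigma^0$. If $m_+=m_-$, the point is balanced and Theorem 1(b) applies.

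For an example, consider
$$\partial_x^2+2\partial_x+2\operatorname{sech}^2x,$$
and obtain the periodic operator by summing the $X$-translates of the potential. With $\kappa=\sqrt{1+\lambda}$, the eigenvalues of $A$ are $-1\pm\kappa$. The limiting eigenvalue equation has the solution
$$e^{(\kappa-1)x}\,\frac{\kappa-\tanh x}{\kappa+1}.$$
Therefore $D_+=(\kappa-1)/(\kappa+1)$ and $D_-=1$. The limiting spectrum is exactly the parabola $\{-k^2+2ik:k\in\mathbb R\}$.

At $\lambda_*=0$ we have $p=1$, $b=1/2$, $m_+=1$ and $m_-=0$. So the periodic operator has unstable spectrum at
$$\lambda=(2+o(1))\frac{\log X}X .$$
Thus the rate $1/X$ can fail even on an isolated nondegenerate arc.

**(b)** Let $p=a/q$, and let $B(\lambda)$ be the companion matrix of $\mu^q-\lambda^a$. Take a smooth nonzero $V\ge0$ supported in $[0,1]$, and set
$$A^0=B(\lambda)\otimes1+1\otimes J(x),\qquad J=\begin{pmatrix}0&1\\V&0\end{pmatrix}.$$
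Obtain $A^\varepsilon$ by periodizing $V$.

The fundamental matrix $Y$ of $Y'=JY$, $Y(0)=1$, and its inverse grow at most linearly. Hence there are no eigenvalues off $\Sigma_e$. The set $\Sigma_e$ is a finite union of rays from $0$. So (H4) holds, and $p_K=p$ whenever $0\in K$.

The monodromy matrix for $J$ is $\begin{pmatrix}1&X-1\\0&1\end{pmatrix}Y(1)$. It has determinant $1$ and trace $Y_{21}(1)X+O(1)$, where $Y_{21}(1)>0$. Its eigenvalues are therefore $\rho^{\pm1}$ with $\rho\asymp X$.

The eigenvalues of $M$ are $e^{X\mu}\rho^{\pm1}$, where $|\mu|=|\lambda|^p$. Thus every $\lambda\in\Sigma^\varepsilon$ satisfies $|\lambda|^p\ge(\log\rho)/X$. Since $0\in\Sigma^0$, this proves (b).

**(c)** Let $A^0=\lambda+J(x)$, where $J$ is smooth and equals $\operatorname{diag}(1,-1)$ outside $[0,1]$. Choose $J$ so that its transfer matrix across $[0,1]$ is $\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. This is possible because $SL_2(\mathbb R)$ is connected.

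After periodization, $e^{-\lambda X}M$ has trace $0$ and determinant $1$. Hence $\Sigma^\varepsilon=i\mathbb R$, whereas $\Sigma_e=\{\operatorname{Re}\lambda=\pm1\}$. ∎

## 7. Proof of Theorem 4

Proposition 6 does not use (H4). It gives
$$F=D_+e^{X\mu}-\gamma D_-+O(e^{-\eta X}),\qquad \mu(0)=0.$$
By Cauchy's estimates, we may differentiate this relation. The conditions $F=\partial_\gamma F=0$ at $(0,1)$ force $D_\pm(0)=0$. Then $\partial_\lambda F(0,1)=0$ forces $D_+'(0)=D_-'(0)=d$. Since $F$ is real for real arguments and $\partial_\lambda F(0,-1)\to2d$, the number $d$ is real.

**Construction of the loop.** For $|\zeta|\le1$ and $\frac12\le|\gamma|\le2$, put
$$\lambda=\frac{(1-\gamma)\zeta}X,\qquad H(\zeta,\gamma)=\frac{XF(\lambda,\gamma)}{(1-\gamma)^2}.$$
Define $H_0$ from $F_0$ in the same way. Both $F$ and $F_0$ vanish to second order at $(0,1)$, so $H$ and $H_0$ are holomorphic across $\gamma=1$. The maximum principle on the annulus gives $H-H_0=O(Xe^{-\eta X})$.

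Write $D_\pm=\lambda\hat D_\pm$. Since $\hat D_+e^{X\mu}-\hat D_-=O(X|\lambda|)$,
$$H_0=\zeta\Big(\hat D_-+\frac{\hat D_+e^{X\mu}-\hat D_-}{1-\gamma}\Big)=d\zeta+O(\zeta^2)$$
uniformly. By Rouché's theorem, $H(\cdot,\gamma)$ has exactly one zero $\zeta(\gamma)$ in a fixed small disc. This zero is exponentially small, holomorphic in $\gamma$, and real for real $\gamma$. It satisfies
$$0=H(0,\gamma)+\zeta(\gamma)\int_0^1\partial_\zeta H(y\zeta(\gamma),\gamma)\,dy,$$
and the integral equals $d+O(e^{-cX})$. Therefore
$$\lambda(\gamma)=\frac{F(0,\gamma)}{d(\gamma-1)}\,(1+\xi(\gamma)),$$
where $\xi=O(e^{-cX})$ is holomorphic on the annulus and $\xi(1)$ is real. Substituting $E(0,\gamma)=(1-\gamma)^2\prod_j(\rho_j-\gamma)$ gives (5).

**Stability.** Suppose that $\lambda=\kappa\psi(1+\xi)$, where $\kappa$ is real and
$$\psi=\beta(\gamma-1)+(1-\beta)(\gamma^{-1}-1),\qquad 0\le\beta\le1.$$
Suppose also that $\xi=o(1)$ is holomorphic on the annulus and that $\xi(1)$ is real. For $\gamma=e^{i\vartheta}$ with $|\vartheta|\le\pi$, we have
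$$\operatorname{Re}\psi=\cos\vartheta-1,\qquad |\operatorname{Im}\psi|\le|\vartheta|,\qquad |\operatorname{Im}\xi|\le o(1)|\vartheta|.$$
Consequently, uniformly in $\vartheta$,
$$\operatorname{Re}\lambda=-\kappa(1-\cos\vartheta)(1+o(1)). \tag{12}$$

In case (a), $\rho_1=\det M(0)>0$. Formula (5) has the above form with
$$\beta=\frac1{1+\rho_1},\qquad\kappa=\frac{(1+\rho_1)e^{-Xh(0)}}d .$$
So (12) proves (a).

In case (b), absorb the factors $1-\rho_j/\gamma$ for small $\rho_j$, and $1-\gamma/\rho_j$ for large $\rho_j$, into $1+\xi$. The value $\xi(1)$ stays real because $M(0)$ is real. Then
$$\lambda=\kappa(\gamma-1)(-\gamma)^{s-n_s}(1+\xi),\qquad \kappa=\frac{e^{-Xh(0)}}d\prod_{|\rho_j|>1}\rho_j .$$
If $s=n_s$ or $s=n_s-1$, then (12) applies with $\beta=1$ or $\beta=0$, respectively. For any other $s$, the real part of $(\gamma-1)(-\gamma)^{s-n_s}$ is a nonzero trigonometric polynomial with mean zero. It takes both signs, so the loop is unstable. ∎

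**Verification of (C2) for a conservation law.** Take the linearized flux of the conserved quantity as the coordinate $W_1$. Then $W_1'=-\lambda\,l(x)W$, where $lW$ is the perturbation of the conserved density. Let $\phi$ be the translational solution at $\lambda=0$. The flux is constant along the profile, so $\phi_1=0$. The density is periodic, so $\int_0^Xl\phi\,dx=0$.

The vectors $\phi(0)$ and $e_1^T$ are right and left null vectors of $M(0)-1$. The adjugate of this matrix is therefore a multiple of $\phi(0)e_1^T$. Moreover,
$$e_1^T\phi(0)=0,\qquad e_1^TM'(0)\phi(0)=-\int_0^Xl\phi\,dx=0.$$
Jacobi's formula for the derivative of a determinant now gives (C2).

For the Saint Venant waves of [YZ, §6], the conserved quantity is mass and $n=3$. At $\lambda=0$, the invariant plane $W_1=0$ carries the linearized planar profile equation, whose end state is a saddle. Thus (C1) holds with $n_s=n_u=1$. When $d\ne0$, Theorem 4(a) shows that the sign of $d$, a quantity determined by the solitary wave alone, decides the stability of the embedded loop.
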